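\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Proofs by example in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matschke showed that one numerical example can prove that a polynomial vanishes on an irreducible variety. His examples need exponentially many digits, and he lists precision, finding the example, and irreducibility as practical limits of the method. We address all three for complete intersections, allowing a small probability of error.

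A random example with polynomially many digits suffices, and it can be found in polynomial time. Hence membership of a polynomial of polynomially bounded degree in a prime complete intersection ideal lies in coRP, in unbounded codimension and without unproved hypotheses. Examples can also test irreducibility: by sampling branch points we distinguish, in polynomial time, normal complete intersections from all systems in which no component carries $99\%$ of the B\'ezout number. The proofs use an averaged Liouville inequality, a count of branch points per sheet, and the Hodge index theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $X=V(f_1,\ldots,f_m)\subseteq\AA^n$ be an irreducible variety, and suppose that we want to know whether a polynomial $g$ vanishes on it. The scheme of Matschke~\cite{Mat} answers this from a single point $P$. If $P$ is generic enough, and if $f_1(P),\ldots,f_m(P)$ and $g(P)$ are small enough, then $g|_X=0$.

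For $X=\AA^n$ the Schwartz--Zippel lemma does the same job in randomized polynomial time. For other varieties three obstacles appear, all recorded in~\cite[Section 6.1]{Mat}.
\begin{enumerate}
\item The required number of digits is exponential in $n$.
\item Finding $P$ means solving a polynomial system of exponential degree.
\item Irreducibility must be known beforehand, and it seems to be too global a property to be tested by example.
\end{enumerate}
We show that on complete intersections randomness removes the first two obstacles, and an approximate form of the third.

\subsection{Main theorem}

Polynomials have integer coefficients and are given by circuits with binary gates $+$ and $\times$, whose inputs are variables and $\pm1$. The \emph{formal degree} of an input is $1$. Formal degrees add at a product gate, and at a sum gate one takes the maximum. A polynomial or a system has \emph{size} at most $s$ if the numbers of variables, polynomials and gates, and all formal degrees, are at most $s$. Sparse polynomials with binary coefficients and unary exponents, formulas, and determinants of matrices of these all have polynomial size. Running times are counted in bit operations.

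A system $f_1,\ldots,f_m$, with $1\le m\le n$, comes with integers $1\le d_i\le s$ such that $\deg f_i\le d_i$. Its B\'ezout number is
\[
D=d_1\cdots d_m .
\]
We call the system a \emph{prime complete intersection} if $I=\langle f_1,\ldots,f_m\rangle\subset\QQ[x_1,\ldots,x_n]$ is a prime ideal of codimension $m$ and $\deg X=D$. The last condition is automatic if the $f_i$ are forms of degree $d_i$. The equations of any smooth projective complete intersection of positive dimension are an example. In dimension zero one obtains number fields of degree $D$.

\begin{theorem}[Main theorem for prime complete intersections]\label{thmPrime}
There is a randomized algorithm with the following properties. Given a prime complete intersection of size at most $s$, and $0<\eps<1$, it runs in time $(s/\eps)^{O(1)}$. It computes a threshold $\eta>0$ and, with probability at least $1-\eps$, an example $P\in\QQ(i)^n$. For every $g$ of size at most $s$:
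\begin{enumerate}
\item if $g\in I$, then any example that is returned satisfies $|g(P)|\le\eta$;
\item if $g\notin I$, then with probability at least $1-\eps$ an example is returned and $|g(P)|>\eta$.
\end{enumerate}
In particular, the promise problem of deciding $g\in I$ lies in $\mathrm{coRP}$.
\end{theorem}

No condition number enters the running time, and the system is not assumed to be random or smooth. The example and the threshold have polynomially many digits, although $\deg X$ can be exponential in $s$.

\paragraph{Arbitrary systems.}
Call an irreducible component $W$ of $X$ over $\CC$ \emph{regular} if the Jacobian matrix of $f_1,\ldots,f_m$ has rank $m$ at some point of $W$. Such a component has dimension $n-m$. Put
\[
\omega(g)=\frac1D\sum_{W\text{ regular},\ g|_W\ne0}\deg W .
\]
By B\'ezout's inequality $0\le\omega(g)\le1$.

\begin{theorem}[Main theorem]\label{thmMain}
There is a randomized algorithm with the following properties. Given any system of size at most $s$, and $0<\eps<1$, it runs in time $(s/\eps)^{O(1)}$. It computes $\eta>0$, and either fails or returns $P\in\QQ(i)^n$. For every $g$ of size at most $s$:
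\begin{enumerate}
\item if $P$ is returned and $|g(P)|>\eta$, then $g$ does not vanish on $X(\CC)$;
\item the probability of this event differs from $\omega(g)$ by at most $\eps$.
\end{enumerate}
The probability that a point is returned differs from $\omega(1)$ by at most $\eps$.
\end{theorem}

For a prime complete intersection all components are regular and Galois conjugate. So $\omega(g)=0$ for $g\in I$ and $\omega(g)=1$ otherwise, and Theorem~\ref{thmPrime} follows. Section~\ref{secAllPrimes} treats arbitrary prime ideals. There the running time is polynomial in $s$ and in the ratio of the B\'ezout bound to $\deg X$, so a large degree makes the problem easier.

\paragraph{Testing irreducibility by example.}

\begin{theorem}[Irreducibility by example]\label{thmIrred}
There is a randomized test which, given any system of size at most $s$ with $m<n$ and $D>1$, and $0<\eps<1$, runs in time $(s/\eps)^{O(1)}$ and behaves as follows with probability at least $2/3$.
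\begin{enumerate}
\item It accepts if the $f_i$ are forms of degree $d_i$ that define a normal complete intersection of dimension $n-m\ge2$ in $\AA^n$.
\item It rejects if $X$ has no regular component of degree at least $(1-\eps)D$.
\end{enumerate}
\end{theorem}

The first case includes the cones over all smooth projective complete intersections of positive dimension. The second case makes no assumption on the input. Combining Theorems~\ref{thmMain} and~\ref{thmIrred} thus gives a procedure that is sound, with high probability, on every system. When it succeeds, $X$ has an absolutely irreducible component carrying almost the whole B\'ezout number, and the procedure tells whether $g$ vanishes on it.

We do not obtain polynomial time for all prime ideals. Section~\ref{secLimits} shows that this would yield a polynomial-time factoring algorithm.

\paragraph{Basic idea.}
Consider the system
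\[
x_1^2+3x_1=1,\qquad x_{j+1}^2+x_{j+1}=x_j^2\quad(1\le j<n),
\]
and let $g=x_n$. At one solution we have $0<x_n<2^{-2^{n-1}}$. This example would need exponentially many digits to refute $g=0$. However, the product of $x_n$ over all $2^n$ solutions is $\pm1$, and $|x_n|\le n+3$ at each of them. So at most a fraction $\log_2(n+3)/b$ of the solutions have $|x_n|\le2^{-b}$, and a random solution needs very few digits.

We use this kind of averaging three times. The heights are polynomial per solution. The number of branch points of a homotopy is polynomial per path, which makes a random path easy to follow. Finally, if no component carries most of the degree, then a polynomial fraction of the expected branch points is missing, and sampling detects this.

\subsection{History}

\paragraph{Ideal membership and primality.}
Ideal membership is hard for exponential space in general~\cite{MM}. For complete intersections it is solvable in singly exponential time~\cite{DFGS}. Through the Rabinowitsch trick, Koiran's theorem~\cite{Koi} puts radical membership in coAM under the generalized Riemann hypothesis, and Andrews, Garg and Schost~\cite{AGS} put it in the counting hierarchy. In bounded codimension one can cut by a random linear space and use elimination. We are not aware of an earlier polynomial-time test for prime complete intersections of unbounded codimension.

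Absolute irreducibility of one polynomial can be tested in randomized polynomial time~\cite{Kal}. Garg, Oliveira and Saxena~\cite{GOS} place primality of complete intersections and of radical ideals in the polynomial hierarchy, under the generalized Riemann hypothesis. Theorem~\ref{thmIrred} solves a weaker, approximate problem, but in polynomial time.

\paragraph{Random conjugates.}
The idea of evaluating an algebraic number at a random Galois conjugate, to low precision, is due to Chen and Kao~\cite{CK} and Bl\"omer~\cite{Blo}. It has been used for geometric theorem proving~\cite{TYL} and for cyclotomic fields~\cite{BPSW}. In these works the conjugates are given by radicals or by roots of unity. Geometric proofs by example with exponential precision go back to Hong~\cite{Hong}.

\paragraph{Homotopy continuation.}
Testing $g$ at a numerically computed generic point is standard in numerical algebraic geometry, as is the use of a random complex ray~\cite{SW}. The solutions of Smale's 17th problem~\cite{BP,BC,Lai} bound the cost of finding a zero on average over the system, and~\cite{BCL} treats structured systems after a random change of each equation. We need a bound for every fixed system, with a nearly uniform zero as output, and we prove one in Section~\ref{secFind}. Start systems of degree one higher than the target go back to Chow, Mallet-Paret and Yorke~\cite{CMY}. Passing to a leading coefficient in the deformation parameter is an idea of Canny~\cite{Can}.

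\paragraph{Connectedness.}
Lemma~\ref{lemGenus} is a quantitative relative of Hartshorne's connectedness theorem~\cite{Har}. It uses the Hodge index theorem in the same spirit as Ramanujam's theorem on numerical connectedness~\cite{Ram}.

\section{Prerequisites}

Logarithms are to base $2$, and vectors carry the maximum norm. For a polynomial, $\|f\|$ is the sum of the absolute values of its coefficients. For a system it is the maximum of these sums. Induction over the gates shows that size at most $s$ implies $\deg f\le s$ and $\|f\|\le2^{s^2}$. Partial derivatives and determinants~\cite{Ber} increase the size only polynomially, and so does the substitution of integers with polynomially many bits. A zero of a square system is \emph{simple} if the Jacobian determinant is nonzero there.

We use B\'ezout's inequality in the form of~\cite{Hei}: the degree, defined as the sum of the degrees of all components, is submultiplicative under intersection and does not increase under linear projection.

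\subsection{Refining an approximate zero}

Let $\Phi$ be a system of $m$ complex polynomials in $m$ variables, and let $y\in\CC^m$. Call $(\Phi,y)$ \emph{$B$-regular} if
\[
m,\deg\Phi\le B,\qquad\|\Phi\|,\|y\|\le2^B,\qquad|\det\Phi'(y)|\ge2^{-B}.
\]
Put $\Lambda=\Lambda(B)=c_0B^3$, for a large absolute constant $c_0$. By Cramer's rule $\|\Phi'(y)^{-1}\|\le2^\Lambda$. On the unit ball around $y$, the maps $\Phi$, $\Phi'$ and $\det\Phi'$ are $2^\Lambda$-Lipschitz. On the same ball, any system $\Xi$ of degree at most $B$ has values and derivative of norm at most $2^\Lambda\|\Xi\|$.

\begin{lemma}[Refinement]\label{lemNewton}
Let $(\Phi,y)$ be $B$-regular. Let $\Psi$ be a square system of degree at most $B$ with
\[
\gamma:=\|\Phi(y)\|+\|\Psi-\Phi\|\le2^{-6\Lambda}.
\]
Then $\Psi$ has exactly one zero $y'$ with $\|y'-y\|\le2^{-3\Lambda}$. It is simple, and $\|y'-y\|\le2^{2\Lambda+1}\gamma$.

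Suppose that $\Psi$ and $\Psi'$ can be evaluated to $b$ digits in time $(Bb)^{O(1)}$. Then $y'$ can be computed to $b$ digits in time $(Bb)^{O(1)}$ from an approximation of $y$ with error at most $2^{-7\Lambda}$.
\end{lemma}

\begin{proof}
Let $T(z)=z-\Phi'(y)^{-1}\Psi(z)$. On the ball of radius $2^{-3\Lambda}$ around $y$ we have $\|T'\|\le2^{2\Lambda}(2^{-3\Lambda}+\gamma)\le\frac14$. Also $\|T(y)-y\|\le2^{2\Lambda}\gamma$. So $T$ is a contraction of this ball, which gives the first assertions. It remains a contraction if $\Phi'(y)$ is replaced by a close rational approximation of $\Psi'$ at the given point. Iterating with rounding then gains one digit per step.
\end{proof}

\subsection{Random parameters}

\begin{lemma}[Specialization]\label{lemSpec}
Let $F_1,\ldots,F_m,\varphi$ be polynomials of degree at most $e$ in parameters $\lambda\in\CC^N$ and unknowns $w\in\CC^m$. Let $r(\lambda)$ be the number of simple zeros of $F(\lambda,\cdot)$ at which $\varphi\ne0$. Then $r$ is constant outside a hypersurface of degree $(2e)^{O(m)}$.
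\end{lemma}

\begin{proof}
The variety $\mathcal Z=\{F=0,\ v\,\varphi\det\partial_wF=1\}\subset\AA^{N+m+1}$ is \'etale over $\AA^N$ and has degree $(2e)^{O(m)}$. We may assume that it is nonempty. Let $x$ be one of $w_1,\ldots,w_m,v$. The projection of $\mathcal Z$ to the coordinates $(\lambda,x)$ is dense in a hypersurface of degree at most $\deg\mathcal Z$, all of whose components dominate $\AA^N$. Take the leading coefficient in $x$ of its equation. Where none of these $m+1$ leading coefficients vanishes, $\mathcal Z$ is finite \'etale over $\AA^N$. Its fibres there have constant cardinality.
\end{proof}

By the Schwartz--Zippel lemma~\cite{Sch}, random integers $\lambda_j$ with $O(m\log(2e)+\log(1/\eps))$ bits give the generic value of $r$ with probability at least $1-\eps$.

We also need a classical fact~\cite{SS,EL}.

\begin{lemma}[Jacobian and socle]\label{lemSocle}
At an isolated zero of a square system over $\CC$, the Jacobian determinant spans the one-dimensional socle of the local algebra. So multiplication by it has rank one on that algebra.
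\end{lemma}

\section{An averaged Liouville inequality}\label{secLiouville}

\subsection{A monic deformation}

Let $G_1,\ldots,G_m\in\ZZ[y_1,\ldots,y_m]$, and let $e_i\ge2$ be integers with $e_i>\deg G_i$. Let $S$ be an integer that is at least $m$, all $e_i$, and $\log\|G\|$. Put $E=e_1\cdots e_m$ and
\[
H_i(u,y)=y_i^{e_i}-1-uG_i(y).
\]
The leading monomials $y_i^{e_i}$ are pairwise coprime. Hence $\ZZ[u,y]/\langle H\rangle$ is a free $\ZZ[u]$-module of rank $E$, with basis the monomials $y^a$ with $a_i<e_i$. For an integer polynomial $\varphi$, possibly involving further variables, let $N(\varphi)$ be the determinant of multiplication by $\varphi$. It has integer coefficients. For each $u\in\CC$ it equals the product of $\varphi$ over the $E$ zeros of $H(u,\cdot)$, counted with multiplicity. Looking at a coordinate of largest modulus shows that
\begin{equation}\label{eqBound}
H(u,y)=0\quad\Longrightarrow\quad\|y\|\le1+2^S|u|.
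\end{equation}

\begin{lemma}\label{lemLiouville}
Let $Y$ be the set of simple zeros of $G$, and let $0\ne\varphi\in\ZZ[y]$. Then
\[
\sum_{y\in Y,\ \varphi(y)\ne0}\bigl|\log|\varphi(y)|\bigr|\le2E\bigl(1+\log\|\varphi\|+(S+1)\deg\varphi\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi(u,T)=N(T-\varphi)$, and let $\chi_\infty\in\ZZ[T]$ be its leading coefficient in $u$. Apply the implicit function theorem to $-H/u$ at $u=\infty$. It shows that the points of $Y$ are limits of distinct zeros of $H(u,\cdot)$ as $u\to\infty$. Hence $\prod_{y\in Y}(T-\varphi(y))$ divides $\chi_\infty$.

By Cauchy's estimate and~\eqref{eqBound}, the Mahler measure $M$ of $\chi_\infty$ satisfies
\[
M\le\max_{|u|=|T|=1}|\chi(u,T)|\le\bigl(1+\|\varphi\|(1+2^S)^{\deg\varphi}\bigr)^E.
\]
The highest and lowest nonzero coefficients of $\chi_\infty$ are integers. So its nonzero roots $\alpha$ satisfy both $\prod\max(1,|\alpha|)\le M$ and $\prod\max(1,|\alpha|^{-1})\le M$.
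\end{proof}

\subsection{Raising the degrees}

Let $F$ be a square system of size at most $s$, with degree bounds $d_i$ and set of simple zeros $Z$. Then $|Z|\le D$. The number $\prod(d_i+1)$ can be exponentially larger than $D$, so we do not apply the deformation to $F$ itself. For positive integers $k$ and $c$, put
\begin{equation}\label{eqRaise}
G_i(y)=F_i(y_1^k+c,\ldots,y_m^k+c),\qquad e_i=kd_i+1.
\end{equation}
Then
\begin{equation}\label{eqRatio}
k^mD\le E\le\exp(m/k)\,k^mD.
\end{equation}
Every simple zero of $G$ lies over a point of $Z$. If $c$ is not a coordinate of any point of $Z$, then each point of $Z$ has exactly $k^m$ simple zeros of $G$ above it. At most $mD$ values of $c$ are excluded.

\begin{corollary}[Averaged Liouville inequality]\label{corLiouville}
If $\varphi$ has size at most $s$, then
\[
\sum_{z\in Z,\ \varphi(z)\ne0}\bigl|\log|\varphi(z)|\bigr|\le D\,s^{O(1)}.
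\]
\end{corollary}

\begin{proof}
Take $k=m$ and an admissible $c\le mD+1$, so that we may take $S=s^{O(1)}$. Apply Lemma~\ref{lemLiouville} to $\varphi(y_1^k+c,\ldots,y_m^k+c)$, divide by $k^m$, and use~\eqref{eqRatio}.
\end{proof}

Estimates of this kind also follow from the arithmetic B\'ezout inequality~\cite{KPS}. We gave a direct proof because the deformation is needed again.

\section{Finding the example}\label{secFind}

We keep the notation $G,H,S,E$, and assume that $G$ has size $S^{O(1)}$. Fix $0<\eps<1$ and an integer $L\ge7\Lambda(S)$.

Let $J=\det\partial_yH$ and $\Delta(u)=N(J)\in\ZZ[u]$. By~\eqref{eqBound} there is an integer $C=O(S^3)$ such that
\begin{equation}\label{eqJ}
H(u,y)=0\quad\Longrightarrow\quad|J(u,y)|\le(2+|u|)^C.
\end{equation}
Hence $\deg\Delta\le CE$. The zeros of $H(0,\cdot)$ are the $E$ tuples $\zeta$ with $\zeta_i^{e_i}=1$. They are simple, so $|\Delta(0)|\ge1$.

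\subsection{Most paths meet no branch point}

Let $K=\lceil4C/\eps\rceil$. For $\kappa\in\ZZ/K\ZZ$ consider the disjoint convex sectors
\[
\Sigma_\kappa=\{u\ne0:\ |\arg u-2\pi\kappa/K|<\pi/K\}.
\]
On the middle ray of $\Sigma_\kappa$ take the points
\[
u_j=2^{-L}\bigl(1+\tfrac1{8K}\bigr)^j\exp(2\pi i\kappa/K),\qquad0\le j\le T,
\]
where $T=O(KL)$ is minimal with $|u_T|\ge2^L$. The closed disc of radius $\rho_j=|u_j|/K$ around $u_j$ lies in $\Sigma_\kappa$, and $|u_{j+1}-u_j|=\rho_j/8$.

By Lemma~\ref{lemNewton}, each $\zeta$ is close to exactly one zero of $H(u_0,\cdot)$. These $E$ zeros are distinct and simple, and they can be computed to any precision. Call $\zeta$ \emph{good} for $\kappa$ if its zero extends to a holomorphic map $y_\zeta:\Sigma_\kappa\to\CC^m$ along which $H=0$ and $J\ne0$. Since simple zeros continue uniquely, different good $\zeta$ give different points $y_\zeta(u)$ for every $u$.

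\begin{lemma}\label{lemGood}
The number of $\zeta$ that are not good is at most twice the number of zeros of $\Delta$ in $\Sigma_\kappa$, counted with multiplicity. Its average over $\kappa$ is therefore at most $\eps E$.
\end{lemma}

\begin{proof}
Suppose that the zero attached to $\zeta$ continues, as a simple zero, along every segment from $u_0$ in $\Sigma_\kappa$. Then $\zeta$ is good, because the sector is convex. Otherwise there is $b\in\Sigma_\kappa$ such that the zero continues along $[u_0,b)$ but not to $b$. By~\eqref{eqBound} and the finiteness of the fibre, it converges to a zero $p$ of $H(b,\cdot)$ of multiplicity $\mu_p\ge2$.

The segment is determined by $b$, and different $\zeta$ give different zeros along it. So at most $\mu_p$ tuples $\zeta$ lead to the pair $(b,p)$. By Lemma~\ref{lemSocle}, the matrix of multiplication by $J$ has corank $\sum_p(\mu_p-1)$ at $u=b$. Hence
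\[
\operatorname{ord}_b\Delta\ge\sum_p(\mu_p-1)\ge\tfrac12\sum_{p:\ \mu_p\ge2}\mu_p.
\]
This proves the first assertion. The sectors are disjoint, so the average is at most $2CE/K\le\eps E$.
\end{proof}

\subsection{Most paths need few digits}

Put $M=2^{C(L+3)}$ and $A=4(T+1)K^2\log(M)/\eps$. Call a good $\zeta$ \emph{tame} if $|J(u_j,y_\zeta(u_j))|\ge2^{-A}$ for all $j$.

\begin{lemma}\label{lemTame}
For each $\kappa$, at most $\eps E$ good tuples are not tame.
\end{lemma}

\begin{proof}
Fix $j$, and let $\mathcal D$ be the disc $|u|\le2|u_j|$. By~\eqref{eqJ} we have $|J|\le M$ at all zeros of $H$ above $\mathcal D$. So on $\mathcal D$ the function
\[
h(u)=\log\bigl(M^E/|\Delta(u)|\bigr)=\sum_{H(u,y)=0}\log\bigl(M/|J(u,y)|\bigr)
\]
is a sum of nonnegative terms. It is superharmonic, so its mean over $\mathcal D$ is at most $h(0)\le E\log M$. Its mean over the disc of radius $\rho_j$ around $u_j$ is therefore at most $4K^2E\log M$.

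On this small disc the terms that belong to good $\zeta$ are harmonic. The mean value property gives
\[
\sum_{\zeta\text{ good}}\log\frac M{|J(u_j,y_\zeta(u_j))|}\le4K^2E\log M.
\]
Now sum over $j$. Each good $\zeta$ that is not tame contributes more than $A$.
\end{proof}

A tame path may have an exponentially large condition number, so Newton steps alone would advance too slowly. We use them only to sample the path near one point, and then extrapolate.

\begin{lemma}[Following a path]\label{lemFollow}
If $\zeta$ is tame, then $y_\zeta(u_T)$ can be computed to $b$ digits in time $(SLb/\eps)^{O(1)}$.
\end{lemma}

\begin{proof}
All pairs $(H(u_j,\cdot),y_\zeta(u_j))$ are $B_1$-regular for an explicit $B_1=(SL/\eps)^{O(1)}$. Let $\Lambda_1=\Lambda(B_1)$. We compute $y_\zeta(u_j)$ with error at most $2^{-7\Lambda_1}$, by induction on $j$. The case $j=0$ was noted above.

Let $r=\min(\rho_j/8,\,2^{-6\Lambda_1-S})$. For $|u-u_j|\le r$, Lemma~\ref{lemNewton} applies with $\Phi=H(u_j,\cdot)$ and $\Psi=H(u,\cdot)$. By continuity, the zero that it provides is $y_\zeta(u)$. So we can compute $y_\zeta$ to any precision at the nodes $v_l=u_j+lr/N$, $1\le l\le N$.

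Let $q$ be the polynomial of degree less than $N$ that interpolates $y_\zeta$ at these nodes. Hermite's formula gives
\[
y_\zeta(u_{j+1})-q(u_{j+1})=\frac1{2\pi i}\oint_{|u-u_j|=\rho_j}\prod_{l=1}^N\frac{u_{j+1}-v_l}{u-v_l}\cdot\frac{y_\zeta(u)}{u-u_{j+1}}\,du.
\]
Each factor of the product has modulus at most $2/7$. By~\eqref{eqBound}, the error is at most $2^{S+L+4-N}$. We take $N=7\Lambda_1+S+L+5$.

Errors in the values at the nodes are amplified by at most $N(N\rho_j/r)^N$. The logarithm of this factor is $(SL/\eps)^{O(1)}$, so polynomial working precision gives $y_\zeta(u_{j+1})$ with error at most $2^{-7\Lambda_1}$. At $j=T$, refine once more by Lemma~\ref{lemNewton}.
\end{proof}

We run this procedure with a clock. If $\zeta$ is not tame, it returns an arbitrary point.

\subsection{Sampling a zero}

\begin{theorem}\label{thmSample}
Let $F$ be a square system of size at most $s$, with B\'ezout number $D$ and set of simple zeros $Z$. There is a randomized algorithm, running in time $(s/\eps)^{O(1)}$, that either fails or returns a point $z\in Z$. For every $Z'\subseteq Z$,
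\[
\bigl|\Pr[z\in Z']-|Z'|/D\bigr|\le\eps.
\]
Here $\log\max(1,\|z\|)\le(s/\eps)^{O(1)}$, and $z$ is represented by data from which it can be computed to $b$ digits in time $(sb/\eps)^{O(1)}$. A point that is returned lies in $Z$ with certainty.
\end{theorem}

\begin{proof}
It suffices to reach an error $O(\eps)$. Put $k=\lceil m/\eps\rceil$, and choose $c$ uniformly from $\{1,\ldots,\lceil mD/\eps\rceil\}$. With probability at least $1-\eps$ it is not a coordinate of a point of $Z$. Define $G$ by~\eqref{eqRaise}, with $S=(s/\eps)^{O(1)}$, and let $Y$ be its set of simple zeros.

Apply Lemma~\ref{lemLiouville} to the coordinates and to $\det G'$. It gives an explicit $B=(s/\eps)^{O(1)}$, with $B>S$, such that $(G,y)$ is $(B-1)$-regular for all but $\eps E$ points $y\in Y$. Put $\Lambda=\Lambda(B)$ and $L=12\Lambda+1$.

\paragraph{The algorithm.}
Choose $\kappa$ and $\zeta$ uniformly. Use Lemma~\ref{lemFollow} to compute $\wt y\in\QQ(i)^m$. If $\zeta$ is tame, we require $\wt y$ to be within $2^{-9\Lambda}$ of $y_\zeta(u_T)$. Check in exact arithmetic that $(G,\wt y)$ is $B$-regular and that $\|G(\wt y)\|\le2^{-7\Lambda}$, and fail if not.

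If the check succeeds, Lemma~\ref{lemNewton} gives a point $y^*\in Y$ within $2^{-4\Lambda}$ of $\wt y$, computable to any precision. Return the point of $Z$ below $y^*$. This proves the last two sentences of the theorem.

\paragraph{Its distribution.}
Fix an admissible $c$ and fix $\kappa$. Let $t_\kappa$ be the number of tuples that are not tame. The system $\Psi=-H(u_T,\cdot)/u_T$ satisfies $\|\Psi-G\|\le2^{1-L}=2^{-12\Lambda}$.

First, different tame tuples that pass the check give different $y^*$. Indeed, suppose that $\zeta$ and $\zeta'$ give the same $y^*$, and let $\wt y$ belong to $\zeta$. Then $y_\zeta(u_T)$ and $y_{\zeta'}(u_T)$ are zeros of $\Psi$ within $2^{-3\Lambda}$ of $\wt y$. They coincide by Lemma~\ref{lemNewton}, so $\zeta=\zeta'$.

Second, let $y\in Y$ be such that $(G,y)$ is $(B-1)$-regular. By Lemma~\ref{lemNewton}, $\Psi$ has a zero $y'$ within $2^{-9\Lambda}$ of $y$. Different $y$ give different $y'$, by the uniqueness statement of that lemma for $G$. All but at most $t_\kappa$ zeros of $\Psi$ have the form $y_\zeta(u_T)$ with $\zeta$ tame. If $y'$ has this form, then $\|\wt y-y\|\le2^{1-9\Lambda}$. The Lipschitz bounds show that the check succeeds, and uniqueness gives $y^*=y$.

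There are $k^m|Z'|$ points of $Y$ above $Z'$. So the number of $\zeta$ that lead into $Z'$ differs from $k^m|Z'|$ by at most $\eps E+t_\kappa$. By Lemmas~\ref{lemGood} and~\ref{lemTame}, the average of $t_\kappa$ is at most $2\eps E$. Divide by $E$ and use~\eqref{eqRatio}.
\end{proof}

\section{The randomized proof by example scheme}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Again it suffices to reach an error $O(\eps)$. Choose $a\in\ZZ^n$ and $U\in\ZZ^{n\times m}$ at random, with entries of $(s/\eps)^{O(1)}$ bits. Put
\[
F_i(w)=f_i(a+Uw),\qquad\varphi(w)=g(a+Uw).
\]
A simple zero of $F$ gives a point of $X$ at which the Jacobian has rank $m$. This point lies on exactly one component, which is regular. Conversely, a generic affine $m$-plane meets a regular component $W$ transversally in $\deg W$ points, and these avoid any given proper closed subset of $W$. So for generic $(a,U)$ the system $F$ has $D\omega(1)$ simple zeros, and $\varphi$ is nonzero at exactly $D\omega(g)$ of them. By Lemma~\ref{lemSpec}, the same holds for our random choice with probability at least $1-2\eps$.

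By Corollary~\ref{corLiouville} there is $\eta=2^{-(s/\eps)^{O(1)}}$, depending only on $s$ and $\eps$, such that at most $\eps D$ simple zeros $z$ satisfy $0<|\varphi(z)|<2\eta$.

Apply Theorem~\ref{thmSample} to $F$. If it returns $z$, let $Q=a+Uz\in X(\CC)$. Compute a point $P\in\QQ(i)^n$ so close to $Q$ that $|g(P)-g(Q)|\le\eta/2$ for all $g$ of size at most $s$. Polynomially many digits suffice, because $\log\max(1,\|Q\|)$, $\deg g$ and $\log\|g\|$ are polynomially bounded. Then
\[
|\varphi(z)|\ge2\eta\quad\Longrightarrow\quad|g(P)|>\eta\quad\Longrightarrow\quad g(Q)=\varphi(z)\ne0.
\]
The second implication is assertion 1. By Theorem~\ref{thmSample}, each of the two outer events has probability $\omega(g)+O(\eps)$, which gives assertion 2. Taking $Z'=Z$ gives the last assertion.
\end{proof}

\begin{corollary}[Linear algebra on $X$]
Let $I$ be a prime complete intersection. The rank of a matrix of polynomials over the fraction field of $\QQ[x]/I$ can be computed in randomized polynomial time. The same holds for the dimension of the image of $X$ under a polynomial map.
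\end{corollary}

\begin{proof}
A matrix $R$ has rank at least $r$ if and only if $\det(U_1RU_2)\notin I$ for generic constant matrices $U_1$ with $r$ rows and $U_2$ with $r$ columns. Choose them at random and apply Theorem~\ref{thmPrime}. In characteristic zero, the image of $X$ under $\psi$ has dimension $\operatorname{rank}(\partial f,\partial\psi)-m$.
\end{proof}

\subsection{Arbitrary prime ideals}\label{secAllPrimes}

\begin{corollary}
Let $I=\langle f_1,\ldots,f_r\rangle\subset\QQ[x]$ be a prime ideal of given codimension $m\ge1$, with generators of degree at most $d\le s$. Let $X=V(I)$, and suppose that a number $0<\delta\le\deg X/d^m$ is given. If the generators and $g$ have size at most $s$, then $g\in I$ can be decided in time $(s/\delta)^{O(1)}$, with error probability at most $1/3$.
\end{corollary}

\begin{proof}
Let $h_0,h_1,\ldots,h_m$ be random integer linear combinations of the generators, with coefficients of $s^{O(1)}$ bits. The Jacobian of the generators has rank $m$ at a general point of $X$. So with high probability all components of $X$ are regular components of the system $h_1,\ldots,h_m$.

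This system has at most $d^m$ further regular components. None of them lies in $X$, so on each of them some $f_i$ is nonzero. With high probability, neither $h_0$ nor $g+h_0$ vanishes on any of them. For the system $h_1,\ldots,h_m$ we then have
\[
\omega(g+h_0)-\omega(h_0)=
\begin{cases}0&\text{if }g\in I,\\ \deg X/d^m&\text{if }g\notin I.\end{cases}
\]
Estimate both terms to within $\delta/5$ by running the algorithm of Theorem~\ref{thmMain} $O(\delta^{-2})$ times.
\end{proof}

\subsection{Measuring irreducibility by example}

Assume $m<n$ and $D>1$, and put $\sigma=\sum_i(d_i-1)\ge1$. We order the equations so that $d_1$ is minimal. Restrict the system to an affine $(m+1)$-plane, obtaining $F_i(w)=f_i(a+Uw)$ with $w=(w_0,\ldots,w_m)$. Put
\[
F_0=\det(\partial F_i/\partial w_j)_{1\le i,j\le m}.
\]
The square system $(F_0,\ldots,F_m)$ has polynomial size and B\'ezout number $\sigma D$. Its simple zeros are simple ramification points of the function $w_0$ on the curve section. Let $\beta\sigma D$ be their number. Theorem~\ref{thmSample} allows us to estimate $\beta$, and we show that $\beta$ detects reducibility.

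\begin{lemma}[Genus of a component]\label{lemGenus}
Let $F_1,\ldots,F_m\in\CC[w_0,\ldots,w_m]$ with $\deg F_i\le d_i$. Let $C_1,\ldots,C_r$ be the regular components of $V(F_1,\ldots,F_m)$, with degrees $\delta_j$ and geometric genera $g_j$. Put $\delta=\sum_j\delta_j$. Then for each $j$,
\[
2g_j-2+2\delta_j\le(\sigma-d_1)\delta_j+d_1\delta_j^2/\delta.
\]
\end{lemma}

Components of excess dimension and nonreduced components are allowed here. For this reason we cannot simply quote the adjunction formula for complete intersections.

\begin{proof}
\emph{Step 1: a surface through all the curves.}
For $c=(c_2,\ldots,c_m)$ put $h_i=F_i-c_iF_1$, so that $\deg h_i\le d_i$. Consider the scheme $\mathcal V=\{h_2=\cdots=h_m=0\}$ in the variables $(w,c)$. Its open subset $F_1\ne0$ is a graph over an open subset of $\AA^{m+1}$, so the closure $\mathcal V_0$ of this subset is integral.

Choose $p_j\in C_j$ at which the Jacobian of $F$ has rank $m$. At each point $(p_j,c)$ the projection $\mathcal V\to\AA^{m-1}$ is smooth of relative dimension $2$, and $dF_1$ is nonzero on the fibre. So $\mathcal V$ and $\mathcal V_0$ agree near $(p_j,c)$. The generic fibre of $\mathcal V_0$ thus has a smooth rational point, and is therefore geometrically irreducible.

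Let $V\subset\PP^{m+1}$ be the closure of the fibre over a general $c$. If $m=1$, then $V=\PP^2$. This is an irreducible surface that contains every $C_j$. The Jacobian of $h_2,\ldots,h_m$ has rank $m-1$ at each $p_j$. Since $F_1$ vanishes on the $C_j$ but not on $V$,
\begin{equation}\label{eqDegV}
\delta\le d_1\deg V.
\end{equation}

\emph{Step 2: its canonical class.}
Homogenize $h_i$ to degree $d_i$, and put $\nu=\sum_{i\ge2}d_i-m-2$. The Poincar\'e residue defines a rational section $\theta$ of $K\otimes\mathcal O(-\nu)$ on $V$. In any affine chart with coordinates $(x,y,z_2,\ldots,z_m)$ it is given, up to a constant, by
\[
\theta=dx\wedge dy/\det\partial_zh.
\]
It has neither a zero nor a pole at the points $p_j$. We claim that it has no zero along any prime divisor $\Gamma$ of the normalization of $V$.

Choose an affine chart that meets the image of $\Gamma$, and general linear coordinates in it. Near a general point of $\Gamma$ take local analytic coordinates $(\tau,y)$ with $\Gamma=\{\tau=0\}$. Let $e$ be maximal such that every affine coordinate has the form $(\text{function of }y)+O(\tau^e)$. As $x$ is general, we may choose $\tau$ so that $x=x_0(y)+\tau^e$. Then $dx\wedge dy$ has order $e-1$ along $\Gamma$. If $e=1$, the claim follows.

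Let $e\ge2$. For small $\tau\ne0$, the points $(\tau,y)$ and $(\exp(2\pi i/e)\tau,y)$ have different images in $V$, because the normalization is injective outside a curve. The images have the same $x$ and $y$. So they give solutions $z\ne z'$ of $h(x,y,\cdot)=0$ with $\|z'-z\|=O(\tau^e)$. By Taylor's formula,
\[
\partial_zh\cdot(z'-z)=O(\|z'-z\|^2).
\]
Hence $\det\partial_zh=O(\tau^e)$, and $\theta$ has a pole along $\Gamma$. This proves the claim.

Let $\wt V$ be the minimal resolution of the normalization, and let $\mathcal H$ be the pull-back of a hyperplane. On $\wt V$ put $R=-\operatorname{div}\theta$, so that $K_{\wt V}\sim\nu\mathcal H-R$. By the claim, the push-forward of $R$ to the normalization is effective. By minimality, $-R$ has nonnegative degree on every exceptional curve. The negativity lemma~\cite[Lemma 3.39]{KM} states that these two conditions force $R$ to be effective. It contains none of the strict transforms $\wt C_j$.

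\emph{Step 3: the Hodge index theorem.}
We have $\mathcal H^2=\deg V$ and $\mathcal H\cdot\wt C_j=\delta_j$. Adjunction, the inequality $R\cdot\wt C_j\ge0$, the Hodge index theorem and~\eqref{eqDegV} give
\[
2g_j-2\le K_{\wt V}\cdot\wt C_j+\wt C_j^2\le\nu\delta_j+\frac{\delta_j^2}{\deg V}\le\nu\delta_j+\frac{d_1\delta_j^2}{\delta}.
\]
Finally, $\nu+2=\sigma-d_1$.
\end{proof}

\begin{corollary}\label{corBranch}
Let $\alpha D$ be the largest degree of a regular component of $X$, with $\alpha=0$ if there is none. For every choice of the plane,
\[
1-\alpha\le\sigma(1-\beta).
\]
\end{corollary}

\begin{proof}
We may assume $\beta>0$. A simple zero of $(F_0,\ldots,F_m)$ is a smooth point of exactly one curve $C_j$. The function $w_0$ is nonconstant on this curve and is ramified at that point. By the Riemann--Hurwitz formula, $C_j$ carries at most $2g_j-2+2\delta_j$ such points.

Each $C_j$ is a component of the section of a regular component of $X$, so $\delta_j\le\alpha D$. Let $\delta_{\max}=\max_j\delta_j$. Lemma~\ref{lemGenus} gives
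\[
\beta\sigma D\le(\sigma-d_1)\delta+d_1\delta_{\max}.
\]
If $\sigma\ge d_1$, we use $\delta\le D$ and obtain $\beta\sigma\le\sigma-d_1(1-\alpha)$. Otherwise $\sigma=d_1-1$. We then use $\delta\ge\delta_{\max}$ and obtain $\beta\le\alpha$. Both cases give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIrred}]
Choose $(a,U)$ at random. By Lemma~\ref{lemSpec}, $\beta$ has its generic value with probability at least $9/10$. Use Theorem~\ref{thmSample} repeatedly to estimate $\beta$ to within $\eps/(3\sigma)$, with probability at least $9/10$. Accept if the estimate is at least $1-\eps/(2\sigma)$.

In case 2, Corollary~\ref{corBranch} gives $\beta<1-\eps/\sigma$, so the test rejects.

In case 1, the singular locus of $X$ has codimension at least $2$. A generic affine $(m+1)$-plane in $\AA^n$ gives a generic $(m+1)$-plane in $\PP^{n-1}$. By Bertini's theorem, the section is a smooth complete intersection curve of degree $D$. Its genus $g_C$ satisfies $2g_C-2=(\sigma-2)D$. The function $w_0$ is a quotient of two general linear forms. So it has degree $D$, only simple ramification, and none above $\infty$. There are $2g_C-2+2D=\sigma D$ ramification points.

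Along the curve, $F_0$ vanishes to the same order as $dw_0$. Hence each ramification point is a simple zero of $(F_0,\ldots,F_m)$. So the generic value of $\beta$ is $1$, and the test accepts.
\end{proof}

\section{Discussion}

\subsection{Limits of the scheme}\label{secLimits}

\paragraph{Primality.}
The system $x_i^2-x_i$, $1\le i\le n$, has $D=2^n$ simple zeros. The standard arithmetization of a 3-CNF formula lies in its ideal if and only if the formula is unsatisfiable. So without primality the problem in Theorem~\ref{thmPrime} is coNP-hard, and the additive error in Theorem~\ref{thmMain} cannot be made exponentially small unless $\mathrm{NP}=\mathrm{RP}$.

\paragraph{Complete intersections.}
Let $N$ be a product of two primes $p<q$. Encode a Boolean circuit that checks $N=pq$ and $1<p<q$ by quadratic equations, including $x^2=x$ for every variable. The ideal is radical and has exactly one zero, which is rational, so it is prime. Testing its variables for membership reveals the bits of $p$. Thus Theorem~\ref{thmPrime} for all prime ideals would factor $N$ in randomized polynomial time.

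\paragraph{Randomness.}
Already for the ideal $\langle x_1\rangle$, a deterministic version would derandomize polynomial identity testing for circuits of polynomial formal degree. Unlike the examples of~\cite{Mat}, ours establish $g\in I$ only with high probability. They establish $g\notin I$ with certainty.

\paragraph{Plane geometry.}
Ruler and compass constructions usually have much smaller degree than their B\'ezout number, because all circles meet at infinity. Our bounds for them are exponential in general. We have also made no attempt to lower the exponents in the running times.

\subsection{Future problems}

\paragraph{Large degrees.}
Does Theorem~\ref{thmPrime} hold when $g$ is a circuit of exponential degree? The natural approach needs a random point of $X$ over a finite field, and we do not know how to find one.

\paragraph{A given component.}
Can one sample efficiently from the component through a given smooth point, when that component carries only a small part of the B\'ezout number?

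\paragraph{Singular varieties.}
The test in Theorem~\ref{thmIrred} may reject an irreducible variety with a large singular locus of codimension one. What is the complexity of approximating the degree of the largest component in that case?

\end{document}
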